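\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\caD}{\mathcal D}
\newcommand{\caE}{\mathcal E}
\newcommand{\caV}{\mathcal V}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
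\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{A short proof of the local laws for multiplication of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be deterministic positive definite $N\times N$ matrices and let $U$ be a Haar unitary or orthogonal matrix. Ding and Ji proved that near the spectral edge, down to the scale $\eta=N^{-1+\gamma}$, the resolvent of $AUBU^*$ is described by the subordination functions of $\mu_A\boxtimes\mu_B$. The error is $(N\eta)^{-1}$ for averages and $(N\eta)^{-1/2}$ for entries. We give a short, self-contained proof. The errors in the subordination equations are, up to small terms, divergences of vector fields on the group, and a single integration by parts bounds their moments. No decomposition of the Haar measure, weak local law or fluctuation averaging is needed. The argument treats both symmetry classes, both edges and the bulk together. It also yields the isotropic law, and it requires no rate of convergence for $\mu_A$ and $\mu_B$.
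\end{abstract}

\noindent\textit{AMS Subject Classification (2020)}: 46L54, 60B20, 15B52

\section{Introduction}

Data with two separate sources of correlation are often modeled by a matrix $Y=A^{1/2}UB^{1/2}$, where $A$ and $B$ are positive definite and $U$ is Haar distributed. The Gram matrix $YY^*$ is similar to
\[
H=AUBU^* .
\]
By the work of Voiculescu \cite{V91}, the empirical spectral distribution (ESD) of $H$ is asymptotically the free multiplicative convolution $\mu_A\boxtimes\mu_B$ of the ESDs of $A$ and $B$. Ding and Ji \cite{DJ} proved the corresponding local laws near the edge, on the optimal scale and with optimal errors. Our purpose is to reprove their main theorem by a much shorter argument. Section \ref{sec:earlier} reviews the existing methods, and Section \ref{sec:overview} explains what replaces them.

\subsection{Earlier work on Haar invariant models}\label{sec:earlier}

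Pastur and Vasilchuk \cite{PV} derived the subordination equations for the additive model $A+UBU^*$ by differentiating the resolvent along the group. Vasilchuk \cite{Vas} did the same for products. Kargin \cite{Kar} combined these identities with concentration of measure and reached the scale $N^{-1/7}$, up to a logarithm, for the additive model.

The optimal scale was reached by Bao, Erd\H{o}s and Schnelli, in the bulk \cite{BES1,BES2} and then at a regular edge \cite{BES3}. They split off one column of $U$ by a Householder reflection, represent it by a Gaussian vector, and estimate a system of auxiliary quantities attached to that column. Two rounds of fluctuation averaging, a weak local law and a further bootstrap then give the optimal error.

The proof in \cite{DJ}, which is the only one we know for the multiplicative model, follows this scheme. Its deterministic part starts from the square root behavior of the limiting convolution, established by Ji \cite{Ji}. This is transferred to $\mu_A\boxtimes\mu_B$ by a perturbation argument, for which the ESDs are assumed to converge at the rate $N^{-1+\epsilon}$.

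\subsection{From columns to vector fields: an overview of our proof}\label{sec:overview}

We return to the identities of \cite{PV,Vas}, but use them to compute high moments. There are three points.

First, the error in each subordination equation is a divergence on the group, up to a small remainder. We differentiate only along real rotations, which preserve both Haar measures, so there is a single computation for both symmetry classes.

Second, two traces of the resolvent satisfy a closed system, and eliminating one unknown leaves a scalar equation $F\approx0$. We bound the moments of $F$ divided by a \emph{random} weight that dominates its gradient. This gives the sharp edge estimate in one step, with no information about resolvent entries. Entries and weighted traces are treated afterwards by the same moment bound.

Third, we prove stability directly for $\mu_A\boxtimes\mu_B$, from one identity and a compactness argument. We never locate the edge or compare with the limiting subordination functions.

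Several ingredients are borrowed. Recursive moment estimates for a self-consistent equation, and the gain from its small derivative at the edge, go back to Lee and Schnelli \cite{LS}; the gain is also central in \cite{BES3,DJ}. Related direct arguments were given by He, Knowles and Rosenthal \cite{HKR} for matrices with independent entries, and by Bourgade, Mody and Pain \cite{BMP} for $\beta$-ensembles. Appendix \ref{app} uses an inequality from \cite{BES4,Ji}, where it also serves to separate the subordination functions from the supports. The form of the stability parameter $\sigma$ in \eqref{eq:sigma} is familiar from the quadratic vector equation \cite{AEK}. The only inputs from free probability are the existence of the subordination functions and the elementary bound on the support of $\mu_A\boxtimes\mu_B$. No result of \cite{DJ} is used.

Section \ref{sec:main} contains the assumptions and the results. Section \ref{sec:structure} sets up the integration by parts and outlines the proof. Section \ref{sec:traces} estimates the two traces, and Section \ref{sec:final} completes the proof of the local laws. The deterministic estimates are proved in Appendix \ref{app}.

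\medskip
\noindent\textbf{Conventions.}
We write $\tr=N^{-1}\Tr$ and $z=E+\ii\eta$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$, the transpose is $\top$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random variable $Z$. Positive constants $c,C$ depend only on the limiting measures and on the parameters $\tau,\gamma$ below. The relation $X\sim Y$ means $cY\le X\le CY$. Throughout, $N$ is sufficiently large.

\section{Main results}\label{sec:main}

\subsection{Notations and assumptions}

Let $A=\diag(a_1,\dots,a_N)$ and $B=\diag(b_1,\dots,b_N)$ have positive entries, and let $U$ be Haar distributed on $U(N)$ or $O(N)$. Put $\wt A=U^*AU$ and $\wt B=UBU^*$. The matrices
\[
H=A\wt B,\qquad \wt H=A^{1/2}\wt BA^{1/2},\qquad \mathcal H=\wt AB,\qquad \wt{\mathcal H}=B^{1/2}\wt AB^{1/2}
\]
are similar. Their resolvents at $z\in\C_+$ are denoted by $G=(H-z)^{-1}$, $\wt G$, $\mathcal G$ and $\wt{\mathcal G}$, and have the common normalized trace $m_H(z)$.

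\begin{assu}\label{as:limit}
The probability measures $\mu_\alpha,\mu_\beta$ have no atoms, and their supports are compact intervals $J_\alpha,J_\beta\subset(0,\infty)$. For $\iota=\alpha,\beta$ and every $x_0\in J_\iota$ we have $\int(x-x_0)^{-2}\dd\mu_\iota(x)=\infty$.
\end{assu}

\begin{assu}\label{as:esd}
As $N\to\infty$, the ESDs $\mu_A$ and $\mu_B$ converge weakly to $\mu_\alpha$ and $\mu_\beta$, and $\max_i\dist(a_i,J_\alpha)+\max_i\dist(b_i,J_\beta)\to0$.
\end{assu}

\begin{rem}
These conditions are weaker than those of \cite{DJ}. There each limiting measure has a density comparable to $(x-E_-)^{t_-}(E_+-x)^{t_+}$ on an interval $[E_-,E_+]\subset(0,\infty)$, with $-1<t_\pm<1$. The integral in Assumption \ref{as:limit} then diverges at interior points by positivity of the density, and at the endpoints because $t_\pm<1$. The condition on the supports in \cite{DJ} is the same as ours, while weak convergence is replaced by a bound $N^{-1+\epsilon}$ on the L\'evy distances.
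\end{rem}

For a probability measure $\mu$ with compact support in $(0,\infty)$, define
\[
m_\mu(w)=\int\frac{\dd\mu(x)}{x-w},\qquad t_\mu(w)=\int\frac{x\,\dd\mu(x)}{x-w}=1+wm_\mu(w),\qquad L_\mu=\frac{m_\mu}{t_\mu},\qquad M_\mu=1-\frac1{t_\mu}.
\]
Thus $M_\mu(w)=wL_\mu(w)$. We abbreviate the subscripts $\mu_A,\mu_B,\mu_\alpha,\mu_\beta$ and $\mu_A\boxtimes\mu_B$ to $A,B,\alpha,\beta$ and $\boxtimes$. The following facts are standard; compare \cite[Section 2]{Ji}.

\begin{lem}\label{lem:transforms}
Let $\mu$ be supported in $J=[a,b]\subset(0,\infty)$, with mean $\mathfrak m$ and variance $\mathfrak v$. For $w\in\C\setminus J$,
\begin{equation}\label{eq:lower}
|m_\mu(w)|\ge\frac{\dist(w,J)}{(|w|+b)^2},\qquad |t_\mu(w)|\ge\frac{a\dist(w,J)}{(|w|+b)^2}.
\end{equation}
There is a positive measure $\wh\mu$ on $J$, of mass $\mathfrak v/\mathfrak m^2$, such that
\begin{align}
L_\mu(w)&=\frac1{\mathfrak m}+\int\frac{\dd\wh\mu(x)}{x-w},\label{eq:rep}\\
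I_\mu(w):=\int\frac{\dd\wh\mu(x)}{|x-w|^2}&=\frac{\int|x-w|^{-2}\dd\mu(x)-|m_\mu(w)|^2}{|t_\mu(w)|^2}.\label{eq:I}
\end{align}
In particular, $\im L_\mu(w)=I_\mu(w)\im w$ and $|L_\mu'(w)|\le I_\mu(w)$.
\end{lem}

\begin{proof}
Let $x_0$ be the point of $J$ nearest to $w$, and let $e=(x_0-w)/|x_0-w|$. Then $\re\frac{e}{x-w}\ge\dist(w,J)/|x-w|^2$ for $x\in J$, which gives \eqref{eq:lower}. Since $\im(m_\mu\overline{t_\mu})=\im m_\mu-|m_\mu|^2\im w$, the ratio $\im L_\mu/\im w$ equals the right side of \eqref{eq:I}, which is nonnegative. Moreover, $L_\mu$ is analytic off $J$, is real on $\R\setminus J$, and tends to $1/\mathfrak m$ at infinity. Nevanlinna's representation gives \eqref{eq:rep}. Taking imaginary parts gives \eqref{eq:I}, which extends to real $w$ by continuity. Letting $w\to\infty$ in \eqref{eq:I} gives the mass.
\end{proof}

The objects in the local laws are defined by the subordination theorem \cite{Bia,BB}, which we quote in the form of \cite[Proposition 2.5]{Ji}.

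\begin{lem}\label{lem:subordination}
The subordination functions $\Omega_A,\Omega_B$ of the pair $(\mu_A,\mu_B)$ are analytic maps from $\C_+$ to $\C_+$, and
\[
M_A(\Omega_B(z))=M_B(\Omega_A(z))=M_\boxtimes(z)=\Omega_A(z)\Omega_B(z)/z .
\]
\end{lem}

Equivalently,
\begin{equation}\label{eq:system}
t_A(\Omega_B)=t_B(\Omega_A)=t_\boxtimes(z),\qquad \Omega_A=zL_A(\Omega_B),\qquad \Omega_B=zL_B(\Omega_A).
\end{equation}
The measure $\mu_A\boxtimes\mu_B$ is the law of $\mathsf a^{1/2}\mathsf b\mathsf a^{1/2}$ for free positive operators $\mathsf a,\mathsf b$ with laws $\mu_A,\mu_B$. Its support therefore lies in a fixed compact subset of $(0,\infty)$.

\subsection{Properties of subordination functions}

Fix $\tau,\gamma\in(0,1)$ and set
\[
\caD_0=\{z:0\le E\le\tau^{-1},\ 0<\eta\le\tau^{-1}\},\qquad \caD=\{z\in\caD_0:\eta\ge N^{-1+\gamma}\}.
\]
We use the control parameters
\begin{equation}\label{eq:sigma}
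\psi=\frac1{N\eta},\qquad \varrho=\im m_\boxtimes(z),\qquad \sigma=\varrho+\frac\eta\varrho .
\end{equation}
For fixed $E$, both $\eta\varrho$ and $\eta/\varrho$ increase with $\eta$. Hence
\begin{equation}\label{eq:monotone}
\eta\sigma\ \text{ is increasing in }\eta,\qquad\text{and}\qquad \sigma\ge2\sqrt\eta .
\end{equation}
Eliminating $\Omega_A$ from \eqref{eq:system} shows that $y_0=\Omega_B/z$ is a zero of
\[
F(y)=y-L_B\big(zL_A(zy)\big).
\]

\begin{prop}\label{prop:stability}
Under Assumptions \ref{as:limit} and \ref{as:esd}, the following hold uniformly in $z\in\caD_0$.
\begin{itemize}
\item[(i)] $\dist(\Omega_B,J_\alpha)\ge c$, $\dist(\Omega_A,J_\beta)\ge c$, and $|\Omega_A|+|\Omega_B|\le C|z|$.
\item[(ii)] $\im\Omega_A\sim\im\Omega_B\sim\varrho$ and $c\eta\le\varrho\le C$. In particular, $\sigma\le C$.
\item[(iii)] $|F'(y_0)|\sim\sigma$ and $|F'(y_0)|+|F''(y_0)|\ge c$.
\end{itemize}
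\end{prop}

The proof is given in Appendix \ref{app}. Part (iii) says that the equation $F=0$ is at worst quadratically degenerate, and that $\sigma$ measures the degeneracy.

\subsection{Local laws}

\begin{defn}
An event holds \emph{with high probability} if, for each $k>0$, its probability is at least $1-N^{-k}$ for all large $N$. We write $X\prec\Phi$ if, for each $\epsilon>0$, the bound $|X|\le N^\epsilon\Phi$ holds with high probability. The relation is \emph{uniform} in a parameter if the threshold for $N$ does not depend on that parameter.
\end{defn}

Put
\[
\Pi=\frac{\Omega_B}z(A-\Omega_B)^{-1},\qquad \Pi'=\frac{\Omega_A}z(B-\Omega_A)^{-1}.
\]

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{as:limit} and \ref{as:esd} hold. The following estimates are uniform in $z\in\caD$, in deterministic matrices $D$ with $\|D\|\le1$, and in deterministic unit vectors $\bv,\bw\in\C^N$.

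\noindent(1) We have
\begin{equation}\label{eq:main}
\tr D(G-\Pi)\prec\frac1{N\eta},\qquad \bv^*(G-\Pi)\bw\prec\frac1{\sqrt{N\eta}}.
\end{equation}
In particular, for deterministic $v_1,\dots,v_N$ with $|v_i|\le1$,
\begin{gather}
\frac1N\sum_iv_i\Big(zG_{ii}+1-\frac{a_i}{a_i-\Omega_B}\Big)\prec\frac1{N\eta},\qquad m_H(z)-m_\boxtimes(z)\prec\frac1{N\eta},\label{eq:averaged}\\
\max_{i,j}\Big|G_{ij}-\delta_{ij}\frac{\Omega_B}{z(a_i-\Omega_B)}\Big|\prec\frac1{\sqrt{N\eta}}.\label{eq:entry}
\end{gather}
The same bounds hold for $\wt G$.

\noindent(2) The same bounds hold for $\mathcal G$ and $\wt{\mathcal G}$, with $(\Pi,a_i,\Omega_B)$ replaced by $(\Pi',b_i,\Omega_A)$.
\end{thm}

\begin{rem}
The main theorem of \cite{DJ} consists of \eqref{eq:averaged}, \eqref{eq:entry} and their analogues for the other three resolvents. It is stated for $E$ between a positive number just below the upper edge and $\tau^{-1}$, and for $N^{-1+\gamma}\le\eta\le\eta_U$ with $\eta_U$ fixed. That domain is contained in $\caD$ after decreasing $\tau$. The entrywise formulas are printed in \cite{DJ} with $\Omega_B-a_i$ and $\Omega_A-b_i$ in the denominators. This is a sign misprint, since \eqref{eq:averaged} forces the sign in \eqref{eq:entry}.
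\end{rem}

\section{General structure of the proof}\label{sec:structure}

\subsection{Integration by parts on the group}

Let $K_{ab}=\mathbf e_a\mathbf e_b^\top-\mathbf e_b\mathbf e_a^\top$. For a smooth function $f$ of $U$, define
\[
\partial_{ab}f(U)=\frac{\dd}{\dd s}f(e^{sK_{ab}}U)\Big|_{s=0},\qquad
\partial'_{ab}f(U)=\frac{\dd}{\dd s}f(Ue^{-sK_{ab}})\Big|_{s=0}.
\]
Since $e^{sK_{ab}}\in O(N)\subset U(N)$, both derivatives have mean zero under either Haar measure. For a smooth complex matrix-valued function $W$ of $U$, set
\[
\partial_W=\sum_{a,b}W_{ab}\,\partial_{ab},\qquad \Div W=\sum_{a,b}\partial_{ab}W_{ab},
\]
and define $\partial_W'$ and $\Div'W$ in the same way. The product rule gives $\E[f\Div W]=-\E[\partial_Wf]$, and likewise with primes. All our probabilistic estimates come from the following consequence.

\begin{lem}\label{lem:moment}
Let $Z$ be a smooth complex function of $U$, and let $W,W'$ be smooth matrix-valued functions. Put
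\[
\partial=\partial_W+\partial'_{W'},\qquad \caE=Z-\Div W-\Div'W',\qquad \caV=|\partial Z|+|\partial\overline Z|.
\]
Then $\|Z\|_{2p}\le\|\caE\|_{2p}+(p\|\caV\|_p)^{1/2}$ for every integer $p\ge1$.
\end{lem}

\begin{proof}
Let $n=\|Z\|_{2p}$. Integration by parts and H\"older's inequality give
\[
n^{2p}=\E\big[\caE Z^{p-1}\overline Z^p\big]-\E\big[\partial(Z^{p-1}\overline Z^p)\big]\le\|\caE\|_{2p}\,n^{2p-1}+p\|\caV\|_p\,n^{2p-2}.
\]
This is a quadratic inequality for $n$, and the claim follows.
\end{proof}

We apply this lemma to the inverse of a linear pencil, viewed in the eigenbases of $A$ and of $\wt B$:
\[
R=(\wt B-zA^{-1})^{-1}=A^{1/2}\wt GA^{1/2},\qquad R'=U^*RU=(B+X)^{-1},\qquad X=-zU^*A^{-1}U .
\]
The two traces that we follow are
\begin{equation}\label{eq:traces}
g=\tr R=\tr R',\qquad t=\tr\wt BR=1+z\tr A^{-1}R=\tr BR'.
\end{equation}
The Ward identity reads $\im R=\eta RA^{-1}R^*=\eta R^*A^{-1}R$. For every vector $\ba$ it gives
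\begin{equation}\label{eq:ward}
\|R\ba\|^2+\|R^*\ba\|^2\le\frac C\eta\im\ba^*R\ba,\qquad \|R\|\le\frac C\eta,\qquad \|R\|_{\HS}^2\le\frac{CN\im g}\eta .
\end{equation}
Since $\partial_{ab}\wt B=[K_{ab},\wt B]$, we have
\begin{equation}\label{eq:derivative}
\partial_WR=-R[W-W^\top,\wt B]R,\qquad \partial_WR^*=-R^*[W-W^\top,\wt B]R^* .
\end{equation}
Similarly $\partial'_{ab}X=[K_{ab},X]$, so \eqref{eq:derivative} holds for $\partial'_W$ and $R'$, with $\wt B$ replaced by $X$ in the first formula and by $X^*$ in the second. Define
\[
Q=g\,\wt BR-tR,\qquad Q'=g\,XR'-(1-t)R',
\]
and note that $1-t=\tr XR'$.

\begin{lem}\label{lem:divergence}
Let $z\in\caD$.
\begin{itemize}
\item[(i)] For a deterministic matrix $T$,
\[
\Div(RT)=-N\Tr(TQ)+\Theta(T),\qquad \Theta(T):=\Tr(R^\top\wt BRT)-\Tr\big((R\wt B)^\top RT\big).
\]
\item[(ii)] Let $D$ be any matrix, possibly random, let $W=N^{-2}RD$, and let $D_1$ be deterministic. Then, for every $U$,
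\[
N^{-2}|\Theta(D)|\le C\|D\|\psi\im g,\qquad
|\partial_W\tr D_1R|+|\partial_W\overline{\tr D_1R}|\le C\|D\|\|D_1\|\psi^2\im g .
\]
\end{itemize}
Both parts remain true with $(R,\wt B,Q,\partial,\Div)$ replaced by $(R',X,Q',\partial',\Div')$.
\end{lem}

\begin{proof}
We have $\partial_{ab}(RT)=R\wt BK_{ab}RT-RK_{ab}\wt BRT$. Part (i) follows from the identity
\[
\sum_{a,b}(S_1K_{ab}S_2)_{ab}=\Tr S_1\Tr S_2-\Tr(S_1^\top S_2).
\]
For (ii), Cauchy--Schwarz gives $|\Theta(D)|\le C\|D\|\|R\|_{\HS}^2$. By \eqref{eq:derivative}, each of the two derivatives is at most
\[
CN^{-1}\|D_1\|\|R\|\|W\|_{\HS}\|R\|_{\HS}\le CN^{-3}\|D_1\|\|D\|\|R\|\|R\|_{\HS}^2 .
\]
Now use \eqref{eq:ward}. The primed case is identical, because $\|X\|\le C$ and $R'$ is unitarily equivalent to $R$.
\end{proof}

\subsection{Sketch of the proof route}

By Lemmas \ref{lem:moment} and \ref{lem:divergence}, the matrices $Q$ and $Q'$ are small when tested against a deterministic matrix, or against a smooth function of $(g,t)$. If they vanished, the numbers $u=(t-1)/g$ and $zy=zg/t$ would solve the equations \eqref{eq:system} for $\Omega_A$ and $\Omega_B$. In Section \ref{sec:traces} we turn this into an estimate for $F(y)$ and deduce that $(g,t)$ is within $\psi$ of a deterministic point, in the sense of $\prec$. In Section \ref{sec:final} we replace $(g,t)$ by that point in the definition of $Q$. The result is a deterministic multiple of $R-A\Pi$, to which Lemma \ref{lem:moment} applies directly.

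\section{Subordination for two traces}\label{sec:traces}

Let
\[
\xi=(g,t),\qquad \xi_0=(g_0,t_0):=\big(m_B(\Omega_A),t_B(\Omega_A)\big),\qquad \Lambda=|\xi-\xi_0| .
\]

\begin{prop}\label{prop:traces}
Uniformly in $z\in\caD$, we have $\Lambda\prec\psi$.
\end{prop}

We first write down the equations for $\xi$. For the moment regard $\xi$ as a free variable in $\C^2$, and define
\[
u=\frac{t-1}g,\qquad y=\frac gt,\qquad e_A=u-zL_A(zy),\qquad e_B=y-L_B(u).
\]
At $\xi=\xi_0$ we have $u=\Omega_A$ and $y=y_0$, by \eqref{eq:system}. Proposition \ref{prop:stability}(i) and \eqref{eq:lower} give $|g_0|\sim|t_0|\sim1$. They also show that $F$ is analytic and bounded on a disc of constant radius around $y_0$.

We can therefore choose a constant $\delta_0>0$ such that, on the ball $\Lambda\le\delta_0$, the point $y$ stays in half of that disc, the point $zy$ stays at distance $c$ from $J_\alpha$, the points $u$ and $zL_A(zy)$ stay at distance $c$ from $J_\beta$, and
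\[
|g|\sim|t|\sim|t_A(zy)|\sim|t_B(u)|\sim1 .
\]
On this ball, \eqref{eq:rep} gives
\begin{equation}\label{eq:F}
F(y)=e_B+\kappa e_A,\qquad \kappa=\int\frac{\dd\wh\mu_B(x)}{(x-u)(x-zL_A(zy))}.
\end{equation}
Since $uy=1-1/t$ and $t=1+ug$, we also have
\[
e_A=\frac{t-t_A(zy)}{g\,t_A(zy)},\qquad e_B=\frac{g-m_B(u)}{t\,t_B(u)} .
\]

Now let $\xi$ be the random point \eqref{eq:traces}. From $\wt BR=I+zA^{-1}R$ and $XR'=I-BR'$ we obtain
\begin{equation}\label{eq:Q}
Q=gI-tA^{-1}(A-zy)R,\qquad Q'=gI-g(B-u)R'.
\end{equation}
Multiply the first identity by $A(A-zy)^{-1}$ and the second by $(B-u)^{-1}$, and take traces. The results are $g(t_A(zy)-t)$ and $g(m_B(u)-g)$. Hence, whenever $\Lambda\le\delta_0$,
\begin{equation}\label{eq:errors}
e_A=\tr D_AQ,\quad e_B=\tr D_BQ',\qquad
D_A=-\frac{A(A-zy)^{-1}}{g^2\,t_A(zy)},\quad D_B=-\frac{(B-u)^{-1}}{g\,t\,t_B(u)} .
\end{equation}
The functions $e_A,\kappa,D_A,D_B$ of $\xi$ and their first derivatives are bounded by $C$ on the ball.

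Fix a constant $\delta\in(0,\delta_0/2)$. One further smallness condition on it is imposed in Step 2 below.

\begin{lem}\label{lem:equation}
For each $\epsilon>0$, the following holds with high probability, simultaneously for all $z\in\caD$. If $\Lambda\le\delta$, then
\[
|e_A|\le N^\epsilon\psi,\qquad |F(y)|\le N^\epsilon\psi\,(\sigma+\psi+\Lambda).
\]
\end{lem}

\begin{proof}
Fix $z$ and introduce the weight
\[
r=r(\xi)=(\sigma^2+\psi^2+\Lambda^2)^{1/2}.
\]
Let $\nabla$ be the gradient in the four real coordinates $\xi_1,\dots,\xi_4$ of $\xi$. Then $|\nabla r|\le1$. On the ball $\Lambda\le2\delta$ we have
\begin{equation}\label{eq:weight}
\psi\le r\le C,\qquad \im g\le Cr,\qquad |F(y)|\le Cr^2,\qquad |\nabla F(y)|\le Cr .
\end{equation}
Indeed, $\im g\le\im g_0+\Lambda$ and $\im g_0\le C\im\Omega_A\le C\sigma$. The last two bounds follow from Taylor's formula, because $F(y_0)=0$, $|F'(y_0)|\le C\sigma$ and $|y-y_0|\le C\Lambda$.

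Let $\chi$ be a fixed smooth function of $\xi-\xi_0$ that equals $1$ for $\Lambda\le\delta$ and is supported in $\Lambda<2\delta$. Consider the two random variables $Z=f(\xi)$ given by
\[
f=\chi e_A\qquad\text{and}\qquad f=\chi F(y)/r .
\]
By \eqref{eq:F} and \eqref{eq:errors}, each has the form $Z=\tr D(\xi)Q+\tr D'(\xi)Q'$, where $(D,D')$ is $(\chi D_A,0)$ or $(\chi\kappa D_A/r,\chi D_B/r)$, respectively. In both cases \eqref{eq:weight} yields
\begin{equation}\label{eq:weights}
|\nabla f|\le C,\qquad \|D\|+\|D'\|\le\frac Cr,\qquad \|\nabla D\|+\|\nabla D'\|\le\frac C{r^2}.
\end{equation}

We apply Lemma \ref{lem:moment} with $W=-N^{-2}RD(\xi)$ and $W'=-N^{-2}R'D'(\xi)$. Lemma \ref{lem:divergence}(i) and the chain rule give
\[
\Div W=\tr DQ-N^{-2}\Theta(D)-\sum_{j=1}^4\partial_{W_j}\xi_j,\qquad W_j=N^{-2}R\,\frac{\partial D}{\partial\xi_j},
\]
and similarly for $\Div'W'$. By \eqref{eq:traces}, Lemma \ref{lem:divergence}(ii) bounds both the primed and the unprimed derivatives of each $\xi_j$. Using \eqref{eq:weight} and \eqref{eq:weights}, we get
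\[
|\caE|\le C\Big(\frac{\psi}{r}+\frac{\psi^2}{r^2}\Big)\im g\le C\psi,\qquad \caV\le C\frac{\psi^2}r\im g\le C\psi^2
\]
when $\Lambda\le2\delta$. Otherwise $\caE=\caV=0$. Therefore $\|Z\|_{2p}\le C\sqrt p\,\psi$ for all $p$, and Markov's inequality gives $Z\prec\psi$ uniformly in $z\in\caD$.

Finally, $Z$ is $N^C$-Lipschitz in $z\in\caD$ for every $U$. This follows from $\|\partial_zR\|\le C\eta^{-2}$, $|m_\boxtimes'|\le\eta^{-2}$, $\varrho\ge c\eta$, $r\ge\psi$, and the Schwarz--Pick bound $|\Omega_A'|\le\im\Omega_A/\eta$. A union bound over a grid of polynomial size makes the estimate simultaneous in $z$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:traces}]
Fix $\epsilon\in(0,\gamma/3)$ and put $\theta=N^\epsilon\psi$. We work on the event of Lemma \ref{lem:equation}, and the rest of the argument is deterministic.

Suppose that $\Lambda\le\delta$, and let $\Delta=y-y_0$. We have $u-\Omega_A=e_A+z(L_A(zy)-L_A(zy_0))$, as well as $1/t=1-uy$ and $g=ty$. Consequently
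\begin{equation}\label{eq:compare}
c|\Delta|\le\Lambda\le C(|\Delta|+\theta).
\end{equation}
Taylor's formula and Lemma \ref{lem:equation} then give
\begin{equation}\label{eq:quadratic}
\Big|F'(y_0)\Delta+\tfrac12F''(y_0)\Delta^2\Big|\le C|\Delta|^3+C\theta\,(\sigma+\theta+|\Delta|).
\end{equation}
The constants in these two displays do not depend on $\delta$.

\smallskip
\noindent\textbf{Step 1.} Consider
\[
\caD_>=\{z\in\caD:\sigma\ge N^\epsilon\theta\}=\{z\in\caD:N\eta\sigma\ge N^{2\epsilon}\}.
\]
By \eqref{eq:monotone}, this set contains the top side of $\caD$ and the vertical segment above each of its points. Hence it is connected.

Let $z\in\caD_>$ satisfy $\Lambda\le c_1\sigma$, where $c_1$ is a small constant. Then $\Lambda\le\delta$. Since $|F'(y_0)|\ge c\sigma$, the terms of order $\Delta^2$ and $\Delta^3$ in \eqref{eq:quadratic} can be absorbed, and we obtain $\sigma|\Delta|\le C\theta\sigma$. Thus, on $\caD_>$,
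\[
\Lambda\le c_1\sigma\quad\Longrightarrow\quad\Lambda\le C\theta<c_1\sigma .
\]
By continuity, it suffices to check the hypothesis at one point of $\caD_>$.

Take $z_0=\ii N^{-1+\gamma}$. The support of $\mu_A\boxtimes\mu_B$ stays away from $0$, so $\varrho\le C\eta$ and $\sigma\ge c$ at $z_0$. In particular $z_0\in\caD_>$. For every $U$, we have $R(z_0)=\wt B^{-1}+O(|z_0|)$ in norm, and also $\Omega_A(z_0)=O(|z_0|)$. Hence both $\xi$ and $\xi_0$ equal $(\tr B^{-1},1)+O(|z_0|)$, and $\Lambda(z_0)\le C|z_0|\le c_1\sigma$. We conclude that $\Lambda\le C\theta$ throughout $\caD_>$.

\smallskip
\noindent\textbf{Step 2.} On $\caD\setminus\caD_>$ we have $\sigma<\theta':=N^\epsilon\theta\le N^{-\gamma/3}$. Proposition \ref{prop:stability}(iii) then gives $|F'(y_0)|\le C\theta'$ and $|F''(y_0)|\ge c$. Choose $\delta$ so small that the cubic term in \eqref{eq:quadratic} is absorbed by the quadratic one. If $\Lambda\le\delta$, we obtain $|\Delta|^2\le C\theta'(|\Delta|+\theta')$, and so $\Lambda\le C\theta'$ by \eqref{eq:compare}.

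Together with Step 1, this shows that on all of $\caD$
\[
\Lambda\le\delta\quad\Longrightarrow\quad\Lambda\le C\theta'<\delta .
\]
The hypothesis holds at $z_0$ and $\caD$ is connected, so $\Lambda\le CN^{2\epsilon}\psi$ on $\caD$. Since $\epsilon$ can be arbitrarily small, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

Let
\[
P=t_0^{-1}A(A-\Omega_B)^{-1},\qquad Q_0=g_0\wt BR-t_0R .
\]
The matrices $P$ and $\Pi$ are deterministic, and they are bounded by Proposition \ref{prop:stability}(i). The computation in \eqref{eq:Q}, with $\xi_0$ in place of $\xi$, gives $R-A\Pi=-PQ_0$.

For a deterministic matrix $T$, we apply Lemma \ref{lem:moment} to
\[
Z=\Tr T(R-A\Pi),\qquad W=N^{-1}RTP,\qquad W'=0 .
\]
By Lemma \ref{lem:divergence}(i), the remainder is $\caE=\Tr TP(Q-Q_0)-N^{-1}\Theta(TP)$. Hence
\begin{equation}\label{eq:remainder}
|\caE|\le\Lambda\big(|\Tr TP\wt BR|+|\Tr TPR|\big)+N^{-1}|\Theta(TP)| .
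\end{equation}
For the choices of $T$ below, $\caE$ and $\caV$ are bounded by $N^C$ for every $U$. Lemma \ref{lem:moment} and Markov's inequality therefore show that, for deterministic $\Phi\ge N^{-C}$,
\begin{equation}\label{eq:criterion}
\caE\prec\Phi\ \text{ and }\ \caV\prec\Phi^2\quad\Longrightarrow\quad Z\prec\Phi .
\end{equation}

\smallskip
\noindent\textbf{Step 1: the isotropic law.}
Suppose that, for some deterministic $\Gamma\ge1$, we have $\ba^*R\bb\prec\Gamma$ uniformly in $z\in\caD$ and in deterministic vectors $\ba,\bb$ of bounded norm. By \eqref{eq:ward}, this is true for $\Gamma=N$.

Let $S$ be one of the matrices
\[
R,\qquad \wt BR=I+zA^{-1}R,\qquad R\wt B=I+zRA^{-1},
\]
or the adjoint of one of them. The displayed formulas and \eqref{eq:ward} give
\begin{equation}\label{eq:S}
\ba^*S\bb\prec\Gamma,\qquad \|S\bb\|^2\prec\Gamma/\eta .
\end{equation}
Take $T=\bw\bv^*$ and put $\bp=P^*\bv$. Then
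\[
\Theta(TP)=(R\bar\bp)^\top\wt BR\bw-(R\wt B\bar\bp)^\top R\bw\prec\Gamma/\eta .
\]
By \eqref{eq:remainder} and Proposition \ref{prop:traces}, we get $\caE\prec\Gamma\psi$.

By \eqref{eq:derivative}, each of $\partial_WZ$ and $\partial_W\overline Z$ is a difference of two terms of the form
\[
\ba^*S_1(W-W^\top)S_2\bb=\frac1N\Big[(\ba^*S_1R\bw)(\bp^*S_2\bb)-(\ba^*S_1\bar\bp)\big((R\bw)^\top S_2\bb\big)\Big],
\]
with $S_1,S_2$ as above and $\{\ba,\bb\}=\{\bv,\bw\}$. In each product, the factor with one matrix is $\prec\Gamma$. The factor with two matrices is $\prec\Gamma/\eta$, by Cauchy--Schwarz and \eqref{eq:S}. Thus $\caV\prec\Gamma^2\psi$, and \eqref{eq:criterion} yields
\begin{equation}\label{eq:improve}
\bv^*(R-A\Pi)\bw\prec\Gamma\psi^{1/2}.
\end{equation}
Since $A\Pi$ is bounded and $\psi\le N^{-\gamma}$, the hypothesis of this step holds with $1+\Gamma N^{-\gamma/2}$ in place of $\Gamma$. After $\lceil2/\gamma\rceil$ repetitions, starting from $\Gamma=N$, it holds with $\Gamma=1$. Then \eqref{eq:improve} gives $\bv^*(R-A\Pi)\bw\prec\psi^{1/2}$.

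\smallskip
\noindent\textbf{Step 2: the averaged law.}
Take $T=D/N$, so that $W=N^{-2}RDP$. A normalized trace is an average of diagonal entries. Hence \eqref{eq:S} with $\Gamma=1$ shows that $\tr DP\wt BR$, $\tr DPR$ and $g$ are all $\prec1$. By \eqref{eq:remainder}, Proposition \ref{prop:traces} and Lemma \ref{lem:divergence}(ii), we have $\caE\prec\psi$ and $\caV\prec\psi^2$. Therefore $\tr D(R-A\Pi)\prec\psi$.

\smallskip
\noindent\textbf{Step 3: the four resolvents.}
Since $\Pi$ commutes with $A$,
\[
G-\Pi=(R-A\Pi)A^{-1},\qquad \wt G-\Pi=A^{-1/2}(R-A\Pi)A^{-1/2}.
\]
Steps 1 and 2 thus prove \eqref{eq:main} for $G$ and $\wt G$. The bounds \eqref{eq:averaged} follow because $z\Pi_{ii}+1=a_i/(a_i-\Omega_B)$ and, by \eqref{eq:system}, $\tr\Pi=m_\boxtimes(z)$. A union bound over $i,j$ gives \eqref{eq:entry}. This proves (1).

Applying (1) to $(B,A,U^*)$ in place of $(A,B,U)$ gives (2) for $\wt{\mathcal G}$. The claim for $\mathcal G$ follows from $\mathcal G-\Pi'=B^{-1/2}(\wt{\mathcal G}-\Pi')B^{1/2}$. \qed

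\appendix

\section{Proof of Proposition \ref{prop:stability}}\label{app}

In this appendix, $L_A$, $I_A$ and the derivatives of $L_A$ are evaluated at $\Omega_B$, and those with subscript $B$ at $\Omega_A$, unless an argument is shown. As before, $t_0=t_\boxtimes(z)=t_A(\Omega_B)=t_B(\Omega_A)$. By Lemma \ref{lem:transforms} and the assumptions, $\wh\mu_A$ and $\wh\mu_B$ have masses comparable to $1$.

The equations \eqref{eq:system} give $I_A=\im(\Omega_A/z)/\im\Omega_B$ and $I_B=\im(\Omega_B/z)/\im\Omega_A$. In polar coordinates one checks that
\[
\im w_1\im w_2-|z|^2\im\frac{w_1}z\im\frac{w_2}z=\eta\im\frac{w_1w_2}z
\]
for all $w_1,w_2\in\C$. Since $\Omega_A\Omega_B/z=1-1/t_0$, we obtain the identity on which the proof rests:
\begin{equation}\label{eq:gap}
1-|z|^2I_AI_B=\frac{\eta\,\im t_0}{|t_0|^2\im\Omega_A\im\Omega_B}>0 .
\end{equation}

\subsection{Separation from the supports: proof of (i) and (ii)}

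Suppose first that $|z|\le c_0$ for a small constant $c_0$. Then $M_\boxtimes(z)=O(|z|)$, so $|\Omega_A\Omega_B|\le C|z|^2$. One of the two subordination functions is therefore $O(|z|)$. By \eqref{eq:system} and \eqref{eq:rep}, so is the other. This proves (i) in this region.

Now let $|z|\ge c_0$. If $\dist(\Omega_B,J_\alpha)$ is not bounded below, there is a sequence of pairs $(N,z)$ with $N\to\infty$ along which $\Omega_B\to x_0\in J_\alpha$. Write
\[
m=m_A(\Omega_B),\qquad s^2=\int|x-\Omega_B|^{-2}\dd\mu_A(x).
\]
We have $I_B\ge c/(1+|\Omega_A|^2)$ and $\Omega_A=zm/t_0$. Thus \eqref{eq:gap} and \eqref{eq:I} imply
\[
1\ge|z|^2I_AI_B\ge c\,\frac{s^2-|m|^2}{|t_0|^2+|m|^2}.
\]
Since $t_0=1+\Omega_Bm$ and $\Omega_B$ is bounded along the sequence, it follows that
\begin{equation}\label{eq:s}
s^2\le C(1+|m|^2).
\end{equation}

On the other hand, for each $h>0$, weak convergence gives
\[
\liminf s^2\ge\int\frac{\dd\mu_\alpha(x)}{(x-x_0)^2+h^2}.
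\]
Letting $h\to0$ and using Assumption \ref{as:limit}, we find that $s\to\infty$. Next, split the integral defining $m$ at $|x-x_0|=h$. By Cauchy--Schwarz, eventually
\[
|m|\le\mu_A([x_0-h,x_0+h])^{1/2}\,s+2/h .
\]
Hence $\limsup|m|/s\le\mu_\alpha([x_0-h,x_0+h])^{1/2}$ for every $h>0$. As $\mu_\alpha$ has no atoms, $|m|=o(s)$. This contradicts \eqref{eq:s}.

We have shown that $\dist(\Omega_B,J_\alpha)\ge c$, and by symmetry $\dist(\Omega_A,J_\beta)\ge c$. Then $L_A$ and $L_B$ are bounded by \eqref{eq:rep}, and \eqref{eq:system} gives $|\Omega_A|+|\Omega_B|\le C|z|$. This proves (i).

By (i) and \eqref{eq:lower}, we have $|t_0|\sim1$. The three expressions for $t_0$ give
\[
\im t_0=\eta\int\frac{x\,\dd(\mu_A\boxtimes\mu_B)(x)}{|x-z|^2}=\im\Omega_B\int\frac{x\,\dd\mu_A(x)}{|x-\Omega_B|^2}=\im\Omega_A\int\frac{x\,\dd\mu_B(x)}{|x-\Omega_A|^2}.
\]
Hence $\varrho\sim\im t_0\sim\im\Omega_B\sim\im\Omega_A$, and in particular $\varrho\le C$. The bound $\varrho\ge c\eta$ holds because $z$ and the support of $\mu_A\boxtimes\mu_B$ are bounded. This proves (ii). \qed

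\subsection{Nondegeneracy of the equation: proof of (iii)}

Write $F'$ and $F''$ for the derivatives at $y_0$. They are
\begin{equation}\label{eq:Fder}
F'=1-z^2L_A'L_B',\qquad F''=-z^3L_A''L_B'-z^4(L_A')^2L_B''.
\end{equation}
By (ii), the right side of \eqref{eq:gap} is comparable to $\eta/\varrho$. Since $|L_A'|\le I_A$ and $|L_B'|\le I_B$, we get
\begin{equation}\label{eq:Flower}
|F'|\ge1-|z|^2I_AI_B\ge c\,\eta/\varrho .
\end{equation}
Moreover, $|L_A'-I_A|+|L_B'-I_B|\le C\varrho$ by \eqref{eq:rep}, and $|z^2-|z|^2|\le C\eta\le C\varrho$. Therefore $|F'|\le C\eta/\varrho+C\varrho\le C\sigma$. It remains to prove that
\begin{equation}\label{eq:goal}
|F'|\ge c\varrho,\qquad |F'|+|F''|\ge c .
\end{equation}

If either bound fails, there is a sequence of pairs $(N,z)$ with $N\to\infty$ along which $|F'|/\varrho\to0$ or $|F'|+|F''|\to0$. In both cases $F'\to0$. We show that, along a subsequence, $|F''|$ and $|F'|/\varrho$ are both bounded below, which is a contradiction.

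By (i), we may assume that
\[
z\to z_*,\qquad \Omega_B\to\omega_B\notin J_\alpha,\qquad \Omega_A\to\omega_A\notin J_\beta .
\]
By Assumption \ref{as:esd}, \eqref{eq:lower} and \eqref{eq:I}, the functions $t_A,L_A,I_A$ converge to $t_\alpha,L_\alpha,I_\alpha$ locally uniformly off $J_\alpha$. The derivatives of $L_A$ converge as well, and the same holds for $B$. Passing to the limit in \eqref{eq:Fder} and \eqref{eq:gap} gives
\[
z_*^2L_\alpha'(\omega_B)L_\beta'(\omega_A)=1,\qquad |z_*|^2I_\alpha(\omega_B)I_\beta(\omega_A)\le1 .
\]
It follows that $z_*\ne0$, $|L_\alpha'(\omega_B)|=I_\alpha(\omega_B)$ and $|L_\beta'(\omega_A)|=I_\beta(\omega_A)$.

We claim that $\omega_B$ is real. The equality $|L_\alpha'(\omega_B)|=I_\alpha(\omega_B)$ says that $(x-\omega_B)^{-2}$ has constant argument for $\wh\mu_\alpha$-almost every $x$. If $\omega_B\notin\R$, this argument is an injective function of $x\in\R$, so $\wh\mu_\alpha$ is a point mass. Then $L_\alpha$ is rational, and so is $m_\alpha(w)=L_\alpha(w)/(1-wL_\alpha(w))$. This is impossible, because $\mu_\alpha$ has no atoms. Thus $\omega_B$ is real, and likewise $\omega_A$ is real. By (ii), $\varrho\to0$ and $\eta\to0$. Since $E\ge0$ and $z_*\ne0$, we have $z_*>0$.

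The function $t_\alpha$ is positive to the left of $J_\alpha$ and negative to its right, and similarly for $t_\beta$. Because $t_\alpha(\omega_B)=t_\beta(\omega_A)$, the points $\omega_B$ and $\omega_A$ lie on the same side of their respective intervals. By \eqref{eq:rep}, the numbers $L_\alpha'(\omega_B)$ and $L_\beta'(\omega_A)$ are positive, while $L_\alpha''(\omega_B)$ and $L_\beta''(\omega_A)$ are nonzero and have the same sign. So \eqref{eq:Fder} shows that $F''$ has a nonzero limit.

Finally, $L_A'$ is real on the real axis near $\omega_B$, which gives
\[
\im L_A'=\big(L_\alpha''(\omega_B)+o(1)\big)\im\Omega_B,
\]
and similarly for $B$. Also $\eta=o(\varrho)$, by \eqref{eq:Flower} and $F'\to0$. Consequently
\[
-\im F'=z_*^2\Big[L_\alpha''(\omega_B)L_\beta'(\omega_A)\im\Omega_B+L_\alpha'(\omega_B)L_\beta''(\omega_A)\im\Omega_A\Big]+o(\varrho).
\]
The two terms in the bracket have the same sign, and their absolute values are comparable to $\varrho$ along the sequence. Hence $|F'|/\varrho$ is bounded below. This proves \eqref{eq:goal}, and (iii) follows from it and \eqref{eq:Flower}. \qed

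\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261 (2019).

\bibitem{BES1} Z.~Bao, L.~Erd\H{o}s and K.~Schnelli. Local law of addition of random matrices on optimal scale. \emph{Comm. Math. Phys.} 349 (2017). arXiv:1509.07080.

\bibitem{BES2} Z.~Bao, L.~Erd\H{o}s and K.~Schnelli. Convergence rate for spectral distribution of addition of random matrices. \emph{Adv. Math.} 319 (2017).

\bibitem{BES3} Z.~Bao, L.~Erd\H{o}s and K.~Schnelli. Spectral rigidity for addition of random matrices at the regular edge. \emph{J. Funct. Anal.} 279 (2020). arXiv:1708.01597.

\bibitem{BES4} Z.~Bao, L.~Erd\H{o}s and K.~Schnelli. On the support of the free additive convolution. \emph{J. Anal. Math.} 142 (2020). arXiv:1804.11199.

\bibitem{BB} S.~T.~Belinschi and H.~Bercovici. A new approach to subordination results in free probability. \emph{J. Anal. Math.} 101 (2007).

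\bibitem{Bia} P.~Biane. Processes with free increments. \emph{Math. Z.} 227 (1998).

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022). arXiv:2103.06841.

\bibitem{DJ} X.~Ding and H.~C.~Ji. Local laws for multiplication of random matrices. arXiv:2010.16083.

\bibitem{HKR} Y.~He, A.~Knowles and R.~Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171 (2018). arXiv:1611.05364.

\bibitem{Ji} H.~C.~Ji. Regularity properties of free multiplicative convolution on the positive line. \emph{Int. Math. Res. Not.} (2021). arXiv:1903.02326.

\bibitem{Kar} V.~Kargin. Subordination for the sum of two random matrices. \emph{Ann. Probab.} 43 (2015), 2119--2150.

\bibitem{LS} J.~O.~Lee and K.~Schnelli. Local law and Tracy--Widom limit for sparse random matrices. \emph{Probab. Theory Related Fields} 171 (2018).

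\bibitem{PV} L.~Pastur and V.~Vasilchuk. On the law of addition of random matrices. \emph{Comm. Math. Phys.} 214 (2000).

\bibitem{Vas} V.~Vasilchuk. On the law of multiplication of random matrices. \emph{Math. Phys. Anal. Geom.} 4 (2001).

\bibitem{V91} D.~Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991).

\end{thebibliography}

\end{document}
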